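\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{ON THE CRITICAL AMPLITUDE OF THE\\ DRIVEN MUTHUSWAMY-CHUA CIRCUIT\\
- FAREY WINDOWS, HIDDEN ATTRACTORS AND ROBUST CHAOS -}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Muthuswamy-Chua circuit driven by a voltage $\gamma\sin\omega t$. Furui and Takano observed in it a finite list of Farey windows, which they interpreted as hidden attractors, and numerical signs of chaos. When $\beta\sqrt{C/L}$ and $\alpha\sqrt{LC}$ are small, we prove three results in terms of the amplitude $b=C\gamma/(1-LC\omega^2)$ and the root $b_*=0.9039\ldots$ of $I_0(2b)=2$.

For $C\gamma\le1/4$, every fraction $W$ below $W_*=\sqrt{1-C\gamma/b_*}$ has a stable window, and the windows between $W_*$ and $1$ are absent. The attractors with numerator at least $4$ are self-excited. Hidden attractors do exist just above $b_*$, at $W=3/4,3/5,3/7,\cdots$. Near $b_*$ and $W=2/m$, for every large odd $m$, the circuit has a discrete Lorenz attractor. Thus, for an open set of parameters, every orbit in a trapping region has a positive Lyapunov exponent. The proofs use no computer assistance.
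\end{abstract}

\begin{center}{Keywords : Farey sequence, Robust chaos, Hidden attractor, Lorenz attractor, Memristor}\end{center}

\section{Introduction}
In 1971, Chua\cite{Chua71} introduced the memristor, and in 2010 Muthuswamy and Chua\cite{MuCh10} obtained chaos from a memristive element in series with an inductor and a capacitor. With a sinusoidal source in the loop, the capacitor voltage $x$, the current $y$ and the internal state $z$ obey
\begin{equation}\label{circuit}
\left\{\begin{array}{l}
\dot x=y/C\\
\dot y=-[x+\beta(z^2-1)y+\gamma\sin\omega t]/L\\
\dot z=-y-\alpha z+yz .
\end{array}\right.
\end{equation}
For $\gamma=0$, the topology of the attractor was analyzed in \cite{GLC10}, integrability in \cite{LV12}, and the location of periodic orbits in \cite{ZZ13}. In 2014, computer-assisted proofs of horseshoe chaos in the undriven case were given in \cite{Gal14,WYHY14}. A horseshoe has zero volume, and it does not exclude that almost all nearby orbits become periodic. Recent work includes Arnold tongues in a memristor circuit\cite{SBC25} and torus breakdown in a generalized Muthuswamy-Chua system\cite{MGC26}.

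In 2013, Furui and Takano\cite{FT13} simulated eq.~(\ref{circuit}) with $L=3.3$, $\alpha=\gamma=0.2$ and $\beta=0.5$; see also \cite{FT14}. They labelled each periodic window by the ratio $W$ of the number of driving cycles to the number of response oscillations. The sequence $1/2,2/3,3/4,\cdots$ was followed up to $14/15$ for $C=1$ and up to $8/9$ for $C=1.2$. They proposed that the stable attractors are hidden, and they found a small positive Lyapunov exponent near $\omega=0.3605$.

In this paper we obtain theorems on these three phenomena for a weak memristor with slow relaxation. We determine which fractions have a window, we decide for these attractors (with numerator at least $4$) whether they are hidden, and we construct attractors which are hidden. The main result is that the circuit has \emph{robust chaos}: all orbits in a trapping region are chaotic, and no small change of the parameters opens a periodic window there. To our knowledge this has not been shown for eq.~(\ref{circuit}), with or without the source. The theorems are asymptotic, and they do not cover the particular parameter values simulated in \cite{FT13}.

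Sect.2 recalls what we need on Lorenz attractors, and Sect.3 treats the periodic responses of the circuit. The Farey windows are found in Sect.4, the hidden attractors in Sect.5, and the robust chaos in Sect.6. We compare with the observations in Sect.7.

\section{Chaos in the extended Lorenz model}
In 1993, Shilnikov, Shilnikov and Turaev\cite{SST93} showed that
\begin{equation}\label{lorenz}
\dot X=Y,\qquad \dot Y=X-\lambda_0Y-XZ-X^3,\qquad \dot Z=-\alpha_0Z+\beta_0X^2
\end{equation}
arises as a normal form, in particular near a fixed point with multipliers $(-1,-1,1)$. Ovsyannikov and Turaev\cite[Theorem 1]{OT17} proved analytically the following.

\medskip\noindent\emph{For every sufficiently small $\beta_0>0$ there are $(\alpha_0,\lambda_0)$, tending to $(1,0)$ as $\beta_0\to0$, for which eq.~(\ref{lorenz}) has a Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov.}

\medskip\noindent Such an attractor is pseudohyperbolic\cite{TS08,OT17}: there is a strongly contracting direction, and areas transverse to it expand. We use this in its cone form. For some $t_0>0$ the time-$t_0$ map has the following property.
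\begin{itemize}
\item[(PH)] It maps a compact set $\mathcal D$ into its interior, it maps a continuous field of cones around two-dimensional planes on $\mathcal D$ strictly into itself, and it multiplies areas by more than $2$ on every plane in these cones.
\end{itemize}
This property is open in the $C^1$ topology. It implies that the derivative of the $j$th iterate has norm at least $2^{j/2}$ at every point of $\mathcal D$. The attractor of a map whose second iterate approximates the flow (\ref{lorenz}) in this way is called a discrete Lorenz attractor\cite{GOST05}.

\section{Periodic responses of driven Muthuswamy-Chua's circuit}
Put $Q=Cx$ and $u=1-z=he^Q$. The variable $h$ is the known first integral of the case $\alpha=0$\cite{LV12}. Fix a reduced fraction $W=n/m$ in $(0,1)$, assume $LC\omega^2<1$, and define
\begin{equation}\label{par}
\eps=\frac{\beta W}{L\omega},\quad \kappa=\frac{\alpha W}{\omega},\quad
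1+\delta=\frac{W^2}{LC\omega^2},\quad b=\frac{C\gamma}{1-LC\omega^2}.
\end{equation}
We take $\omega t/W$ as the new time, call it $t$ again, and shift its origin. With $\xi=Q-b\cos Wt$, eq.~(\ref{circuit}) becomes exactly
\begin{equation}\label{main}
\ddot\xi+(1+\delta)\xi+\eps u(u-2)\dot Q=0,\qquad \dot h=\kappa(e^{-Q}-h).
\end{equation}
The relations (\ref{par}) can be solved for $(\alpha,\beta,\gamma,\omega)$ when $L,C$ are given, and for $(L,C,\gamma,\omega)$ when $\alpha,\beta$ are given. At $\delta=0$ they read $\eps=\beta\sqrt{C/L}$ and $\kappa=\alpha\sqrt{LC}$.

Let $P$ be the Poincar\'e map over the driving period $T=2\pi/W$. Put $\Theta=nT=2\pi m$, and let $\av{\cdot}$ be the mean over a time $\Theta$. We call the $T$-periodic solutions \emph{harmonic responses}.

Leonov and Kuznetsov\cite{LK13} call an attractor hidden if its basin avoids a neighbourhood of the equilibria. Eq.~(\ref{circuit}) has no equilibrium when $\gamma>0$, so we apply their definition to $P$. An attractor is \emph{hidden} if its basin avoids a neighbourhood of all harmonic responses, and \emph{self-excited} otherwise.

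We use the coordinate $\zeta=\rho e^{i\varphi}=\xi-i\dot\xi/\sqrt{1+\delta}$ at $t=0$. For $\eps=\kappa=\delta=0$, $h$ is constant and the solution is $Q^0=b\cos Wt+\rho\cos(t+\varphi)$. When $h$ is constant, $u(u-2)\dot Q$ is the time derivative of
\[
F(Q)=\tfrac12h^2e^{2Q}-2he^Q .
\]
In terms of the modified Bessel functions $I_j$, define
\begin{gather}
E_\nu=\av{e^{\nu Q^0}}=I_0(\nu\rho)I_0(\nu b)+2\sum_{l\ge1}I_{nl}(\nu\rho)I_{ml}(\nu b)\cos nl\varphi,\label{E}\\
H=E_{-1},\qquad V=\tfrac14h^2E_2-2hE_1 .\nonumber
\end{gather}
The gradient of $V$ in the $\zeta$ plane is $\nabla V=\av{F(Q^0)e^{-it}}$. Variation of constants and an integration by parts show that $P^n$ has the form
\begin{equation}\label{Pn}
\zeta\mapsto e^{i\vartheta}\zeta-\eps\Theta\,[\nabla V+o(1)],\qquad
h\mapsto h+\kappa\Theta\,[H-h+o(1)].
\end{equation}
Here $\vartheta=\Theta(\sqrt{1+\delta}-1)$, and the errors tend to zero in $C^1$ on bounded sets as $(\eps,\kappa,\delta)\to0$. For $\delta=0$ and a fixed ratio $\sigma=\kappa/\eps=\alpha L/\beta$, the averaged system is therefore
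\begin{equation}\label{avg}
\dot\rho=-V_\rho,\qquad \dot\varphi=-V_\varphi/\rho^2,\qquad \dot h=\sigma(H-h).
\end{equation}
By the averaging theorem\cite{GH83}, its hyperbolic equilibria give $\Theta$-periodic solutions of the same stability type for small $\eps$. Local unstable manifolds and compact subsets of basins persist as well.

For $n\ge3$ the point $O=(\zeta,h)=(0,I_0(b))$ is an equilibrium with eigenvalues $-g,-g,-\sigma$, where
\[
g=\tfrac12I_0(b)^2\,[I_0(2b)-2].
\]
It becomes stable when $b$ exceeds the root $b_*=0.9039\ldots$ of $I_0(2b)=2$. This is the analogue of the classical quenching of a self-oscillation by a nonresonant drive\cite{vdP27}.

Averaging says nothing about solutions which grow as $\eps\to0$. The next lemma excludes periodic solutions of this kind.

\begin{lemma}\label{bound}
Fix $W$ and an upper bound for $b$. The $\Theta$-periodic solutions $(\xi,\dot\xi,h)$ of eq.~(\ref{main}) are bounded uniformly for $0<\eps\le1$, $|\delta|\le1/2$ and sufficiently small $\kappa>0$.
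\end{lemma}

\begin{proof}
Let $c$ denote constants independent of the solution and of $\eps,\delta,\kappa$. A periodic $h$ is positive, and $(\ln h)^{\textstyle\cdot}=\kappa(1/u-1)\ge-\kappa$. Hence $\av{1/u}=1$, and $\ln h$ varies by at most $\kappa\Theta$. Put
\[
\ell=\ln u-\av{\ln u},\quad \tilde\xi=\xi-\av\xi,\quad J=\av{u^2},\quad\Lambda=\ln\av{e^{2\ell}} .
\]
Then $|\ell-\tilde\xi|\le c$ and $u=\av{e^{-\ell}}e^\ell$. Jensen's inequality gives $0\le\Lambda\le\ln J$ and $\av{|\ell|}=2\av{\max(\ell,0)}\le\Lambda+1$.

With $\Phi=u^2/2-2u$ we have the identity $u(u-2)\dot Q=\dot\Phi+\kappa(u-1)(u-2)$. Multiply the first equation in (\ref{main}) by the zero-mean primitive $\Xi$ of $\tilde\xi$ and average. The linear terms drop out, and
\begin{equation}\label{ident}
\av{\Phi\tilde\xi}=\kappa\av{(u-1)(u-2)\Xi}.
\end{equation}
Since $|\Xi|\le\Theta\av{|\tilde\xi|}$, it follows that $\av{\Phi\ell}\le cJ(1+\kappa\Lambda)$.

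Suppose $J\ge64$, so that $2\av u\le J/4$. Let $d_1,d_2$ be the derivatives at $s=1,2$ of the convex function $\ln\av{e^{s\ell}}$. They satisfy $0\le d_1\le d_2$ and $d_2\ge\Lambda/2$, so
\[
\av{\Phi\ell}=\tfrac12Jd_2-2\av ud_1\ge J\Lambda/8 .
\]
Thus $\Lambda\le c$ for small $\kappa$, and this also holds if $J<64$. In particular $\av{|\tilde\xi|}\le c$. Integrating the zero-mean part of the equation for $\xi$ now gives
\begin{equation}\label{lien}
\dot\xi=\eps(\av\Phi-\Phi)+O(1+\eps\kappa J).
\end{equation}
If $J\ge64$ and $u\le\sqrt J/2$, then $\av\Phi-\Phi\ge J/8$, and so $(\ln u)^{\textstyle\cdot}\ge-c$ for small $\kappa$. But $u$ must fall from $\sqrt J/2$ to $1$ within a period. Hence $J\le c$.

By eq.~(\ref{lien}), $\av{|\dot\xi|}\le c$. Therefore $\tilde\xi$ and $\ln u$ are bounded, and then so is $\dot\xi$. Finally $(1+\delta)\av\xi=-\eps\kappa\av{(u-1)(u-2)}$ and $h=ue^{-Q}$ are bounded.
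\end{proof}

\begin{lemma}\label{unique}
Let $n\ge3$ and $b_0>b_*$. For $\eps,\kappa>0$ and $(\eps,\kappa,\delta,b-b_0)$ sufficiently small, there is exactly one harmonic response, and it is close to $O$. If, at $b=b_0$, the equations $h=H$, $V_\rho=0$ have no solution with $\rho>0$, then it is the only $\Theta$-periodic solution.
\end{lemma}

\begin{proof}
By eq.~(\ref{Pn}), the fixed points of $P^n$ near $O$ solve
\[
\Bigl(\Theta g+\frac{1-e^{i\vartheta}}{\eps}\Bigr)\zeta=r_1,\qquad h-I_0(b)=r_2 .
\]
The functions $r_1,r_2$ are $o(1)$ at $O$ and have small Lipschitz constants on a small fixed ball. The bracket has real part at least $\Theta g>0$. So the contraction principle gives exactly one solution in the ball, and it tends to $O$. Its shift by $T$ also lies in the ball, so it is harmonic.

Now take $\Theta$-periodic solutions with $(\eps,\kappa,\delta,b-b_0)\to0$. By Lemma \ref{bound}, a subsequence converges to some $(Q^0,h)$. The relation $\av h=\av{e^{-Q}}$ gives $h=H$, and eq.~(\ref{ident}) gives $\rho V_\rho=0$. If the solutions are harmonic, then $\rho=0$ because $T\notin2\pi\mathbb Z$. Under the last hypothesis of the lemma, $\rho=0$ in any case. The limit is then $O$, where uniqueness has been proved.
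\end{proof}

\section{Farey sequences in driven memristive circuit}
By a \emph{window} at $W=n/m$ we mean an interval of $\omega$ near $W/\sqrt{LC}$ with an exponentially stable solution of least period $nT$, in which the free oscillation $\xi$ makes $m$ turns per period.

\begin{theorem}\label{farey}
Let $0<C\gamma\le1/4$ and $W_*=\sqrt{1-C\gamma/b_*}$. Let $W=n/m$ be a reduced fraction in $(0,1)$.

(a) If $W<W_*$, then for every $\sigma=\alpha L/\beta>0$ and all sufficiently small $\beta\sqrt{C/L}$ there is a window at $W$ containing $\omega=W/\sqrt{LC}$. For $n\ge4$ its attractor is self-excited.

(b) If $W>W_*$, and $\beta\sqrt{C/L}$, $\alpha\sqrt{LC}$ and $\omega\sqrt{LC}-W$ are sufficiently small, then the only $nT$-periodic solution in the whole phase space is a harmonic response. There is no window at $W$.
\end{theorem}

\begin{proof}
Take $b=C\gamma/(1-W^2)$, so that $W<W_*$ means $b<b_*$.

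\emph{Size of the resonant terms.} For $x>0$ the ratio $I_{j+1}(x)/I_j(x)$ increases with $x$, decreases with $j$, and is at most $\min(1,x/(2j+2))$\cite{Amos74}. With $I_j'=I_{j+1}+jI_j/x$ this gives
\begin{equation}\label{bessel}
\frac{I_k}{I_0}\le\frac{(x/2)^k}{k!},\qquad
0\le\Bigl(\frac{I_k}{I_j}\Bigr)'\le\frac{kI_k}{xI_j}\le\frac{I_{k-1}}{2I_j}\quad(k>j\ge0).
\end{equation}
Put $r=I_2/I_1$ and $a_j=I_j'/I_1=(I_{j-1}+I_{j+1})/(2I_1)$, so that $a_1=1/x+r$. Then
\begin{equation}\label{aj}
\begin{gathered}
0\le a_j\le1,\quad 0\le a_j'\le\tfrac12\quad(j\ge2),\qquad a_j'\le r/2\quad(j\ge4),\\
0\le a_1\le1+1/x,\qquad |a_1'|\le\max(x^{-2},\tfrac12).
\end{gathered}
\end{equation}

From $C\gamma\le1/4$ we get $b\le1/3$ for $n=1$, $b\le4/7$ for $n\le3$, and $b\le m^2/(8m-4)$ always. Hence $\theta=b^m/m!$ is at most $1/18$ for $m=2$, and at most $(3e/20)^m/\sqrt{2\pi m}<1/60$ for $m\ge3$. The sums $S_\nu=2\sum_{l\ge1}I_{ml}(\nu b)/I_0(\nu b)$ satisfy $S_2\le2(e^\theta-1)$ and $S_1\le2^{1-m}(e^\theta-1)$. Therefore
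\begin{equation}\label{S}
S_2<0.115,\ S_1<0.029,\qquad\text{and if }n\ge2,\quad S_2<0.034,\ S_1<0.005 .
\end{equation}
For $\nu=-1,1,2$ write
\[
\partial_\rho E_\nu=|\nu|I_0(\nu b)I_1(|\nu|\rho)(1+e_\nu),\qquad H=I_0(b)I_0(\rho)(1+e_0).
\]
By eq.~(\ref{E}), $|e_0|\le S_1$, and $e_\nu$ is a linear combination of the functions $a_{nl}(|\nu|\rho)$ whose coefficients have absolute sum at most $S_{|\nu|}$.

\emph{The amplitude equation.} Define $G=\partial_\rho E_2/\partial_\rho E_1$ and
\begin{equation}\label{Gamma}
\Gamma=\frac{HG}8=I_0(2b)\,\frac{I_0(\rho)I_1(2\rho)}{4I_1(\rho)}\,\frac{(1+e_0)(1+e_2)}{1+e_1}.
\end{equation}
We have $V_\rho=2h\,\partial_\rho E_1\,(hG/8-1)$. Where $\partial_\rho E_1>0$ and $h=H$, the equation $V_\rho=0$ thus becomes $\Gamma=1$. Since $r$ is increasing,
\[
\partial_\rho\ln G\ \ge\ r(2\rho)-\frac{|\partial_\rho e_2|}{1-|e_2|}-\frac{|\partial_\rho e_1|}{1-|e_1|}.
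\]

Let $n\ge4$. By eqs.~(\ref{aj}) and (\ref{S}), the right side is at least $0.9\,r(2\rho)$, and all $\partial_\rho E_\nu$ are positive, for every $\rho>0$ and every $\varphi$. So $\Gamma$ increases strictly from $I_0(2b)/2$ to infinity. It takes the value $1$ at a positive $\rho$ exactly when $b<b_*$. Since $b>b_*$ forces $n\ge4$, part (b) follows from Lemma \ref{unique}.

Let $n\le3$, and consider only $\rho\ge2/3$. There
\[
|e_2|<0.202,\quad |e_{\pm1}|<0.073,\quad |\partial_\rho e_2|<0.13,\quad|\partial_\rho e_1|<0.066 .
\]
The two subtracted terms add up to less than $0.24$, whereas $r(2\rho)\ge r(4/3)>1/4$, because $1/r=4/x+I_3/I_2$. So $G_\rho$ and all $\partial_\rho E_\nu$ are again positive. At $\rho=2/3$ the power series show that the middle factor in eq.~(\ref{Gamma}) is below $0.66$. They also give $I_0(2/3)<1.115$ and $I_0(8/7)<1.36$. The value of $\Gamma$ at $\rho=2/3$ is therefore below
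\[
1.115\cdot0.66\cdot\frac{1.029\cdot1.202}{0.927}<1\quad\text{or}\quad
1.36\cdot0.66\cdot\frac{1.005\cdot1.034}{0.995}<1,
\]
for $n=1$ or $n=2,3$ respectively. Hence $\Gamma=1$ has a root with $\rho>2/3$.

\emph{Stability.} The functions $V$ and $H$ are even about $\varphi=\pi/n$. This half-plane is thus invariant under eq.~(\ref{avg}), and in case (a) it contains an equilibrium $(\rho_e,h_e)$ with $\rho_e>0$. The Jacobian there splits into
\begin{equation}\label{jac}
\begin{pmatrix}-V_{\rho\rho}&-V_{\rho h}\\ \sigma H_\rho&-\sigma\end{pmatrix}
\qquad\text{and}\qquad -V_{\varphi\varphi}/\rho^2 .
\end{equation}
The quantities $V_{\rho\rho}=h^2G_\rho\,\partial_\rho E_1/4$, $V_{\rho h}=2\partial_\rho E_1$ and $H_\rho$ are positive. So the matrix has negative trace and positive determinant.

Next, $V_{\varphi\varphi}=2n^2\sum_{l\ge1}(-1)^{l-1}l^2V_l$, where
\[
V_l=U_l-2hI_{nl}(\rho)I_{ml}(b),\qquad U_l=\tfrac14h^2I_{nl}(2\rho)I_{ml}(2b).
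\]
The inequality $I_j(2x)\ge2^jI_j(x)$ gives $V_l\ge(1-2^{3-n-m}/h)U_l$. We have $h=H\ge1$ by Jensen's inequality, and $h\ge0.971\,I_0(2/3)>1.08$ when $W=1/2$. Thus $U_l/14\le V_l\le U_l$ in all cases. Moreover
\[
\frac{U_l}{U_1}\le\frac{b^{m(l-1)}m!}{(ml)!}\le\Bigl(\frac\theta6\Bigr)^{l-1}\le108^{1-l}.
\]
The negative terms of the sum have total size less than $U_1/26$, so $V_{\varphi\varphi}>0$. The equilibrium is a hyperbolic sink.

Averaging gives an exponentially stable solution with $\xi$ close in $C^1$ to $\rho_e\cos(t+\pi/n)$. Its least period is $nT$, and it persists on an interval of $\omega$.

\emph{Self-excitation.} Let $n\ge4$ and $b<b_*$. In the invariant half-plane $O$ is a saddle. Its unstable separatrix stays in $h\ge1$, and it is bounded because $\dot\rho<0$ wherever $G>8$. The function
\[
\mathcal E=4\sigma\int_{\rho_e}^\rho\frac{H-h_e}{\partial_\rho E_2}\,d\rho+\int_{h_e}^hs(s-h_e)\,ds
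\]
tends to $+\infty$ as $\rho\to0$, and along solutions
\[
\dot{\mathcal E}=-\sigma h\bigl[(H-h_e)(h_e-8/G)+(h-h_e)^2\bigr].
\]
Both $H-h_e$ and $h_e-8/G$ have the sign of $\rho-\rho_e$, so the separatrix converges to the sink. For small $\eps$, the unstable manifold of the harmonic response near $O$ therefore meets the basin of the attractor. This also persists under small changes of $\omega$.
\end{proof}

The ratio $\sigma$ and the number $\beta\sqrt{C/L}$ do not depend on $W$. Hence any finite set of fractions below $W_*$, with as many of their Farey sums as one wishes, occurs in a single frequency sweep of one circuit. The sequence $n/(n+1)$ continues as long as
\begin{equation}\label{length}
C\gamma\,\frac{(n+1)^2}{2n+1}<b_* ,
\end{equation}
and its length is asymptotic to $2b_*/(C\gamma)$ for weak drive.

\section{Hidden attractors in driven memristive circuit}
At the resonances with $n=3$, a stable subharmonic survives after the harmonic response has become stable.

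\begin{theorem}\label{hidden}
Let $W=3/m$, where $m\ge4$ is not divisible by $3$. There is a nonempty open set of parameters, with $b$ slightly above $b_*$, for which the circuit has exactly one harmonic response, this response is exponentially stable, and an exponentially stable solution of least period $3T$ coexists with it. The latter is a hidden attractor.
\end{theorem}

\begin{proof}
Let $0.9<b<0.91$ and $\varphi=\pi/3$. We still have $\theta<1/18$. So the first pair of bounds in eq.~(\ref{S}) holds, and so does the proof that $V_{\varphi\varphi}>0$. Since $0\le a_{3l}\le1$, we have $|e_\nu|\le S_{|\nu|}$ and $\partial_\rho E_\nu>0$ for all $\rho>0$.

Now $a_3'(0)=1/8$, and $a_j'(0)=0$ for $j\ge4$. At $\rho=0$ we therefore have $\Gamma=I_0(2b)/2$ and
\[
\partial_\rho\ln\Gamma=-\frac14\Bigl(\frac{2I_m(2b)}{I_0(2b)}-\frac{I_m(b)}{I_0(b)}\Bigr)<0 .
\]
Thus $\Gamma<1$ at some $\rho_1>0$ for $b=b_*$, and also for slightly larger $b$.

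By eq.~(\ref{bessel}), $|\partial_be_2|\le2\sum_{k\ge3}b^k/k!<0.33$, and in the same way $|\partial_be_0|,|\partial_be_1|<0.03$. Also $\partial_b\ln I_0(2b)=2/(1/b+r(2b))>0.9$. So eq.~(\ref{Gamma}) gives $\partial_b\Gamma>0$, and $\{\Gamma=1\}$ is a smooth curve in the $(\rho,b)$ plane. By Sard's theorem, for almost every $b$ all roots $\rho$ of $\Gamma=1$ are simple.

Choose such a $b$ slightly above $b_*$. Since $\Gamma\to\infty$ as $\rho\to\infty$, there is a root $\rho_e>\rho_1$ with $\Gamma_\rho>0$. At the corresponding equilibrium, the matrix in eq.~(\ref{jac}) has determinant
\[
\sigma(V_{\rho\rho}+V_{\rho h}H_\rho)=2\sigma h\,\Gamma_\rho\,\partial_\rho E_1>0 ,
\]
and its trace is negative for large $\sigma$. Both this equilibrium and $O$ are then hyperbolic sinks. Averaging gives the two stable solutions, and Lemma \ref{unique} shows that there is no other harmonic response. These conclusions hold for all nearby parameters. A neighbourhood of the harmonic response lies in its own basin, so the other attractor is hidden.
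\end{proof}

\section{Robust chaos in driven memristive circuit}
We now take $W=2/m$ with $m$ odd, so that $T=\pi m$ and $\Theta=2T$.

\begin{theorem}\label{chaos}
For every sufficiently large odd $m$ there is a nonempty open set of parameters $(\eps,\kappa,\delta,b)$, with $\eps,\kappa>0$, for which $P$ has a discrete Lorenz attractor and an iterate of $P$ has the property (PH). In particular, there is $c>0$ such that
\[
\liminf_{j\to\infty}\frac1j\ln\|DP^j\|\ge c
\]
at every point of the trapping region $\mathcal D$. These parameter sets tend to $(0,0,0,b_*)$ as $m\to\infty$.
\end{theorem}

By eq.~(\ref{par}), robust chaos occurs for every given $L,C$ on an open set of $(\alpha,\beta,\gamma,\omega)$. It also occurs for every given memristor $\alpha,\beta>0$ on an open set of $(L,C,\gamma,\omega)$.

We shall find a fixed point with multipliers $(-1,-1,1)$ and rescale $P$ near it, as was done for H\'enon maps in \cite{GOST05,OT17}. The difficulty is to obtain the signs in eq.~(\ref{lorenz}) and a small $\beta_0$. The terms of first order in $\eps$ give the wrong sign of $X^3$. For large $m$, however, the relevant first-order terms are so small that they can be balanced against terms of second order. Accordingly we put
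\[
h_*=I_0(b_*),\qquad K=h_*^2I_m(2b_*),\qquad \eps=sK,
\]
with $s$ in a compact interval of $(0,\infty)$ to be chosen. Then $\eps$ tends to zero faster than any power of $1/m$. In Steps 1--3, the symbols $O$ and $o$ refer to $m\to\infty$, uniformly in $s$, except for Taylor remainders in $\rho$ and $\eta$.

\begin{proof}
\emph{Step 1: the bifurcation equation at $\kappa=0$.} Here $h$ is a parameter, and
\[
\ddot\xi+(1+\delta)\xi+\eps\frac{d}{dt}F(Q)=0 .
\]
We work in the algebra of absolutely convergent Fourier series with frequencies $\Omega\in\mathbb Z/m$. In Steps 1--3 we define $\zeta=\rho e^{i\varphi}$ by writing $Q=Q^0+w$, where $w$ does not contain the frequencies $\pm1$.

Let $\mathcal G_\delta$ multiply $e^{i\Omega t}$ by $i\Omega/(1+\delta-\Omega^2)$ if $\Omega\ne\pm1$, and by $0$ if $\Omega=\pm1$. For $\Omega\neq\pm1$ we have $|1-\Omega^2|\ge(1+|\Omega|)/m$. Hence $\|\mathcal G_\delta\|\le2m$ when $|\delta|\le1/(2m)$. The $2T$-periodic solutions are given by
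\begin{equation}\label{LS}
w=-\eps\,\mathcal G_\delta F(Q^0+w),\qquad R:=\delta\zeta+2i\eps\av{F(Q^0+w)e^{-it}}=0 .
\end{equation}
The first equation is a contraction. Its solution is $O(m\eps)$, and it is holomorphic in $(\re\zeta,\im\zeta,b,h,m\delta,m\eps)$ on a complex polydisc about $(0,0,b_*,h_*,0,0)$ which does not depend on $m$. For $|\delta|\le\eps$, Cauchy's estimates give
\begin{equation}\label{R}
R=\delta\zeta+\eps R_1+\eps^2R_2+O(m^2\eps^3),\qquad\partial_\delta R=\zeta+O(m^2\eps^2),
\end{equation}
with all derivatives in $\zeta,b,h$, where
\[
R_1=2i\av{F(Q^0)e^{-it}},\qquad R_2=-2i\av{F'(Q^0)\,\mathcal G_0[F(Q^0)]\,e^{-it}} .
\]
The shift $t\to t+T$ shows that $R$ is odd in $\zeta$. The reflection $t\to-t$ shows that $R(\bar\zeta;-\eps)=\overline{R(\zeta;\eps)}$.

We have $F(Q^0)=\sum_{j,k}F_{jk}e^{ij\varphi}e^{i(j+kW)t}$, where
\[
F_{jk}=\tfrac12h^2I_j(2\rho)I_k(2b)-2hI_j(\rho)I_k(b).
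\]
These coefficients are even in $j$ and in $k$, and they are of order $\rho^{|j|}$. Their Taylor coefficients in $\rho$ and $h$ are $O(e^{-|k|})$. The frequency $1$ occurs for $(j,k)=(1-2l,ml)$, and so
\[
\re\frac{R_1}\zeta=\frac2\rho\bigl[(F_{1m}-F_{3m})\sin2\varphi+F_{3,2m}\sin4\varphi\bigr]+O(\rho^4).
\]
Both $I_m(b)$ and $I_{2m}(2b)$ are $o(I_m(2b))$. The leading part of the last expression is therefore $h^2I_m(2b)(1+\rho^2/3)\sin2\varphi$.

For the second order we use $\re(\bar\zeta R_2)=2\av{\partial_\varphi F(Q^0)\,\mathcal G_0F(Q^0)}$, expanded through $\rho^4$. The terms containing an index $|k|\ge m/4$ contribute $O(me^{-m/4})$. In the other terms two frequencies coincide only if their indices do. What remains is
\[
4\sum_{j=1,2}\ \sum_{|k|<m/4}\frac{j\Omega}{1-\Omega^2}F_{jk}^2,\qquad\Omega=j+kW,\quad(j,k)\ne(1,0).
\]
For $j=1$ the multiplier is $-1/(2kW)-1/(4+2kW)$. Its first part cancels between $k$ and $-k$, and its second part tends to $-1/4$. For $j=2$ the multiplier tends to $-4/3$. By dominated convergence the sum tends to
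\[
-\sum_{k\ne0}F_{1k}^2-\frac{16}3\sum_kF_{2k}^2 .
\]

Put $U=he^{b\cos Wt}$. The values of $F',F'',F'''$ at $Q=b\cos Wt$ are
\[
f_0=U^2-2U,\qquad f_1=2U^2-2U,\qquad f_2=4U^2-2U .
\]
Through order $\rho^4$, Parseval's identity gives
\[
\sum_kF_{1k}^2=\frac{\rho^2}4\av{f_0^2}+\frac{\rho^4}{16}\av{f_0f_2},\qquad\sum_kF_{2k}^2=\frac{\rho^4}{64}\av{f_1^2}.
\]
The omitted coefficient is $F_{10}=\rho\av{f_0}/2+O(\rho^3)$, and $\av{f_0}=0$ at $(b_*,h_*)$. For $(b,h)=(b_*,h_*)+O(m^2\eps^2)$ we conclude that
\begin{equation}\label{key}
\re\frac R\zeta\simeq\delta+\eps h^2I_m(2b)\Bigl(1+\frac{\rho^2}3\Bigr)\sin2\varphi-\eps^2\Bigl(\frac{\av{f_0^2}}4+q\rho^2\Bigr).
\end{equation}
Here $\simeq$ means that the coefficient of $\rho^0$, its $h$-derivative and the coefficient of $\rho^2$ are correct up to $o(\eps^2)$, uniformly in $\varphi$. The constants
\[
p=\av{f_0f_1},\qquad q=\frac{\av{f_0f_2}}{16}+\frac{\av{f_1^2}}{12}
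\]
are evaluated at $(b_*,h_*)$ and do not depend on $m$. They satisfy
\begin{equation}\label{signs}
p>0,\qquad q>p/12 .
\end{equation}
Indeed $\av{U^2}=2\av U$ at this point, and $U$ is not constant. The Cauchy-Schwarz inequality gives $r_0:=\av{U^3}/\av{U^2}>2$ and $\av{U^4}\ge r_0^2\av{U^2}$. Hence
\begin{align*}
p&=\av{2U^4-6U^3+4U^2}\ge2(r_0-1)(r_0-2)\av{U^2}>0,\\
48q-4p&=\av{20U^4-38U^3+12U^2}\ge(20r_0^2-38r_0+12)\av{U^2}>0 .
\end{align*}

\emph{Step 2: a double multiplier $-1$.} The choice $\zeta=0$ in eq.~(\ref{LS}) gives a $T$-periodic solution $Q_0$. Let $M$ be its $2\times2$ monodromy matrix, so that $\det M=\exp(-\eps T\av{F'(Q_0)})$. We impose
\begin{equation}\label{curve}
h=\av{e^{-Q_0}},\qquad\av{F'(Q_0)}=0 .
\end{equation}
At $\eps=0$ these equations reduce to $h=I_0(b)$ and $I_0(2b)=2$, which have the nondegenerate solution $(b_*,h_*)$. By reflection they are even in $\eps$. So they define a curve
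\[
(b(\delta),h(\delta))=(b_*,h_*)+O(m^2\eps^2)
\]
with $\delta$-derivative $O(m^3\eps^2)$. On this curve $\det M=1$.

Let $A\zeta+B\bar\zeta$ be the linear part of $R$ on the curve. Eq.~(\ref{key}) at $\rho=0$ gives
\[
\re A=\delta-\tfrac14\eps^2\av{f_0^2}+o(\eps^2),\qquad B=i\eps^2/s+o(\eps^2).
\]
Since $\im A$ is odd in $\eps$, we also have $\im A=\eps\av{f_0}+O(m^2\eps^3)=o(\eps^2)$. By eq.~(\ref{R}), the $\delta$-derivatives of $A$ and $B$ along the curve are $1+o(1)$ and $o(1)$.

The linear part is singular when $\re A=\pm\sqrt{|B|^2-(\im A)^2}$. In $|\delta|\le\eps$ this happens at exactly two points $\delta_-<\delta_+$, which depend continuously on $s$. At $\delta_-$ the kernel is the line through $e^{i\varphi_0}$, where
\[
e^{-2i\varphi_0}=-A/B=-i+o(1),\qquad\text{so that}\quad\sin2\varphi_0\to1 .
\]
Kernel vectors correspond to $T$-antiperiodic solutions of the linearized equation. Thus at $\delta_-$ the matrix $M$ is a nontrivial Jordan block with eigenvalue $-1$.

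Let $d(\delta)=\det(I+M)$ along the curve. By Gronwall's inequality it differs from $2+2\cos(T\sqrt{1+\delta})$ by $O(m\eps)$ on a complex disc of radius proportional to $1/m$. Hence $d''=\frac12T^2(1+o(1))>0$ for $|\delta|\le\eps$. Since $d(\delta_\pm)=0$,
\begin{equation}\label{dprime}
d'(\delta_-)<0 .
\end{equation}

\emph{Step 3: the solutions of period $2T$.} At $\delta_-$ let $\xi_1=\cos(t+\varphi_0)+O(m\eps)$ be the antiperiodic solution; the error contains no frequency $\pm1$. Let $\Pi=O(m)$ be the zero-mean primitive of $F'(Q_0)$. The linearized operator becomes symmetric after multiplication by $e^{\eps\Pi}$. Hence $\psi=e^{\eps\Pi}\xi_1$ is orthogonal to its range.

That range contains $\re[(A\zeta+B\bar\zeta)e^{it}]$ for every $\zeta$. With $\psi_1=2\av{\psi e^{-it}}$ we obtain $\re[(A\zeta+B\bar\zeta)\bar\psi_1]=0$ for every $\zeta$. Moreover
\begin{equation}\label{psi}
\psi_1=e^{i\varphi_0}+\eps e^{-i\varphi_0}\av{\Pi e^{-2it}}+O(m^2\eps^2)=e^{i\varphi_0}+O(m^2\eps^2),
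\end{equation}
because $2i\av{\Pi e^{-2it}}=\av{F'(Q_0)e^{-2it}}=O(K+m\eps)$.

Now put $b=b(\delta)$ and $h=h(\delta)+\eta$. The function $R/\rho$ is analytic in $(\rho^2,\varphi,\eta,\delta)$ and vanishes at $(0,\varphi_0,0,\delta_-)$. Its $\varphi$-derivative there is a nonzero vector orthogonal to $\psi_1$. Its component $\Psi=\re(R\bar\psi_1)/\rho$ has $\Psi_\varphi=0$ and $\Psi_\delta=1+o(1)$. So $R/\rho=0$ can be solved for $\varphi$ and $\delta$, and the solutions satisfy
\begin{equation}\label{branch}
\delta-\delta_-+c_1\eta+c_2\rho^2=O(\eta^2+\rho^4),\qquad c_1=\frac{\Psi_\eta}{\Psi_\delta},\quad c_2=\frac{\Psi_{\rho^2}}{\Psi_\delta}.
\end{equation}
The derivatives of $R/\rho$ in $\eta$ and $\rho^2$ are $O(\eps)$. By eq.~(\ref{psi}), replacing $\psi_1$ by $e^{i\varphi_0}$ changes $\Psi_\eta$ and $\Psi_{\rho^2}$ by only $O(m^2\eps^3)$. We may therefore read them from eq.~(\ref{key}). Using $h\partial_hf_0=f_1$, we find
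\begin{equation}\label{c12}
\frac{h_*c_1}{\eps^2}\to\frac2s-\frac p2,\qquad\frac{c_2}{\eps^2}\to\frac1{3s}-q .
\end{equation}
The first limit changes sign at $s=4/p$. There the second equals $p/12-q$, which is negative by eq.~(\ref{signs}). We let $s$ range over a small fixed interval about $4/p$. For all large $m$, \emph{$c_2$ is negative on this interval and $c_1$ changes sign in it.}

We also need $E=\av{e^{-Q^0-w}}$. It is even in $\zeta$, and it equals $I_0(\rho)I_0(b)+o(1)$ with its derivatives in $\zeta$ and $h$. At the degenerate point we therefore have
\begin{equation}\label{Eder}
1-\partial_hE\to1,\qquad\partial_{\rho^2}E\to h_*/4 .
\end{equation}

\emph{Step 4: the normal form.} Fix a large $m$ and a value of $s$, and let $(\kappa,b,\delta)$ vary near $(0,b(\delta_-),\delta_-)$. Put $v=(\xi,\dot\xi)$. The last component of $P$ is $h+\kappa\mathcal H$, where $\mathcal H=\int_0^T(e^{-Q}-h)\,dt$.

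The matrix $M-I$ is invertible and $1-\partial_hE\ne0$. So the conditions that $v$ returns and that $\mathcal H=0$ define a fixed point which is smooth in all parameters, also at $\kappa=0$. We move it to the origin and make three changes of variables, all smooth in the parameters.

First, a linear change separates the multiplier near $1$ from the two near $-1$. The new third coordinate $\eta$ differs from $h$ by a constant plus $\kappa$ times a linear form in $v$, so its increment keeps the factor $\kappa$. Second, a quadratic change of $v$ removes the terms quadratic in $v$ from the first two components. This is possible because a product of two multipliers near $-1$ is not near $-1$. Third, we choose coordinates $(X,Y)$ in the $v$ plane in which the linear part is
\[
-\begin{pmatrix}1&1\\ \mu_1&1+\mu_2\end{pmatrix}.
\]

Let $\Sigma(X,Y,\eta)=(-X,-Y,\eta)$. Give $X$ the weight $1$ and $Y,\eta$ the weight $2$, and let $O_j$ denote terms of weight at least $j$. Then $\Sigma\circ P$ is
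\begin{equation}\label{NF}
\left\{\begin{array}{l}
X\mapsto X+Y+O_3\\
Y\mapsto Y+\mu_1X+\mu_2Y+N\eta X+DX^3+O_4\\
\eta\mapsto\eta+\kappa(-k_1\eta+k_2X^2+O_3).
\end{array}\right.
\end{equation}
At $\kappa=0$ we have $\mu_1=-\det(I+M)$ and $1+\mu_2-\mu_1=\det M$. By the nondegeneracy of eq.~(\ref{curve}), $\det M$ has a nonzero $b$-derivative. Along $\det M=1$, $\mu_1$ has a nonzero derivative by eq.~(\ref{dprime}). So we may use $(\mu_1,\mu_2)$ as parameters in place of $(b,\delta)$.

To identify the coefficients at the degenerate point, set $\kappa=0$ and take the solutions (\ref{branch}) with $\eta=\eta_0\rho^2$, where $\eta_0$ is arbitrary and $\rho\to0$. They are tangent to the eigenvector of $M$. Hence $X=c_0\rho+O(\rho^2)$ with $c_0\ne0$, while $Y,\mu_1,\mu_2$ are $O(\rho^2)$. They are fixed by $P^2$, and the displayed terms of eq.~(\ref{NF}) commute with $\Sigma$. The $Y$ component of $P^2$ therefore gives
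\[
\mu_1+N\eta+DX^2=O(\rho^3).
\]
Since $\mu_1=-d(\delta)$, comparison with eq.~(\ref{branch}) yields
\[
N=|d'(\delta_-)|\,c_1,\qquad c_0^2D=|d'(\delta_-)|\,c_2<0 .
\]

At the same points, differentiate the increment of $\eta$ under $P^2$ with respect to $\kappa$, at $\kappa=0$. The linear form in $v$ does not contribute, because the orbit is closed. We get
\[
2(-k_1\eta+k_2X^2)+O(\rho^3)=2T(E-h).
\]
Thus $k_1=T(1-\partial_hE)$ and $c_0^2k_2=T\partial_{\rho^2}E$, and both are positive by eq.~(\ref{Eder}). Consequently
\[
\chi(s)=\frac{Nk_2}{Dk_1}=\frac{c_1}{c_2}\,\frac{\partial_{\rho^2}E}{1-\partial_hE}
\]
is continuous and changes sign. It takes every sufficiently small positive value.

\emph{Step 5: rescaling.} Choose $(\alpha_0,\lambda_0,\beta_0)$ as in Sect.2, with $\beta_0$ so small that $\chi(s)=\beta_0/\alpha_0$ for some $s$. Fix this $s$; then $N\ne0$. For small $\tau>0$ set
\begin{gather*}
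\mu_1=\tau^2,\qquad\mu_2=-\lambda_0\tau,\qquad\kappa=\alpha_0\tau/k_1>0,\\
X=\frac{\tau\tilde X}{\sqrt{-D}},\qquad Y=\frac{\tau^2\tilde Y}{\sqrt{-D}},\qquad\eta=-\frac{\tau^2Z}N,
\end{gather*}
with $N,D,k_1$ taken at the degenerate point. In the variables $(\tilde X,\tilde Y,Z)$, eq.~(\ref{NF}) becomes
\[
\Sigma\circ P=\mathrm{id}+\tau\mathcal L+O(\tau^2)
\]
in $C^1$ on compact sets, where $\mathcal L$ is the vector field (\ref{lorenz}).

Since $\mathcal L$ commutes with $\Sigma$, we have $P^2=\mathrm{id}+2\tau\mathcal L+O(\tau^2)$. For $j=\lfloor t_0/(2\tau)\rfloor$, the iterate $P^{2j}$ therefore converges in $C^1$ on $\mathcal D$ to the time-$t_0$ map of eq.~(\ref{lorenz}). For small $\tau$ it has the property (PH). This property is open, so it holds for all nearby $(\eps,\kappa,\delta,b)$, and it gives the lower bound on the Lyapunov exponent.
\end{proof}

\section{Discussion}
For a weak memristor with slow relaxation, the amplitude $b_*$ organizes the three phenomena reported in \cite{FT13}. For $C\gamma\le1/4$, every fraction with $b<b_*$ has a stable window, and the attractors from $4/5$ on in the period adding sequence are self-excited. Hidden attractors appear just above $b_*$ at $W=3/m$. Near $b_*$ and $W=2/m$ there is chaos which no periodic window interrupts.

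Eq.~(\ref{length}) gives a reason why the period adding sequence is finite and why it is shorter for a larger capacitor: the drive quenches the free oscillation before the resonance $W=1$ is reached. For $\gamma=0.2$ the last members are $7/8$ when $C=1$ and $5/6$ when $C=1.2$. In this regime the length depends on $C\gamma$ and is unbounded, so the number $8$, which was related to octonions in \cite{FT13}, has no special role.

The simulations in \cite{FT13} show the same dependence on $C$ but longer sequences. They have $\eps\approx0.3$ and $\kappa\approx0.4$, and we have not proved that these values are small enough for our theorems. The smallness required in Theorem \ref{farey} depends on $W$, so it does not assert infinitely many windows in one fixed circuit. The open sets in Theorem \ref{chaos} are very small, and we do not know whether the chaos seen at $\omega=0.3605$ is of the same kind.

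\end{document}
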